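\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\psum}{\sideset{}{'}\sum}

\title{Degenerate horizons, edge modes and the one-loop entropy\\ of AdS$_2$ black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cardy's formula gives the leading growth of the number of states of a near-extremal
Reissner-Nordstr\"om black hole in any dimension $D$. We compute the one-loop factor that
multiplies it, keeping every graviton and photon multipole on AdS$_2\times S^{D-2}$. For even
$D$ we obtain a closed formula for the logarithmic correction, which extends Sen's
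four-dimensional coefficient $-241/45$. In six dimensions the coefficient is
$-1011001/136080$. For odd $D$ the whole factor is independent of the cutoff. We determine it,
normalization included, and evaluate it for $D=5$.
\end{abstract}

A microscopic theory of black holes has to reproduce the area law, and also those corrections to
it which are fixed by the low energy theory. Near-extremal charged black holes are a good place
to look for them. Cruz, Fabbri, Navarro, Navarro-Salas and Navarro \cite{cruz} reduced the
Reissner-Nordstr\"om solution in $D$ dimensions to the Jackiw-Teitelboim (JT) model. Using its
asymptotic Virasoro symmetry \cite{cami}, they showed that the entropy exceeds the extremal
value $S_0$ by $2\pi\sqrt{cL_0/6}$. The Virasoro modes are now known to be governed by the
Schwarzian action \cite{msy}, which can be integrated exactly \cite{sw}. At fixed charge and zero
angular momentum, the density of states at an energy $E$ above extremality then takes the form
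\cite{it,imt,bs}
\be
\label{form}
\rho(E)=\mathcal N\,S_0^{\,c_{\log}}\,C\,e^{S_0}\sinh\big(2\pi\sqrt{2CE}\big)\, ,
\qquad 2CE=\frac{cL_0}{6}\, .
\ee
The energy dependence, equivalent to a factor $T^{3/2}$ in the partition function, is very
general \cite{pz,bueno}. The prefactor is much less well known, because it depends on all the
multipoles that the spherical reduction discards. For $D=4$ Sen found $c_{\log}=-241/45$
\cite{sen1}, and a cosmological constant was included in \cite{david}. In odd dimensions
$c_{\log}$ follows from a count of zero modes \cite{sen2} (see also \cite{bgs}). As far as we
know, it has not been obtained in any even dimension above four, and $\mathcal N$ has not been
determined for Einstein-Maxwell theory in any dimension $D\geq4$.

\medskip
In this paper we find the first missing term for every $D\geq5$. This is $c_{\log}$ when $D$ is
even, in which case $\mathcal N$ depends on the ultraviolet completion, and $\mathcal N$ itself
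when $D$ is odd. We use the near-horizon path integral as defined in \cite{sen1,sen2,imt}, and
take from \cite{sw,it,imt} the boundary actions that lift its zero modes. The remaining task is
the coupled graviton-photon determinant. We shall see that the kinetic operator need not be
diagonalized, since the answer depends only on a few gauge invariant polynomials. They describe
physical fields on AdS$_2$ together with edge modes on the horizon. A decomposition of this kind
was used in four dimensions in \cite{kll}, and for pure gravity on $S^2\times S^{D-2}$ in
\cite{ll}. The idea that constant terms are universal in odd dimensions is borrowed from the
study of de Sitter entropy \cite{adls}.

\medskip
We put $D=n+2$ and $p=n-1$, and allow for a cosmological constant $\Lambda\leq0$ in the Euclidean
action
\be
I=\frac1{16\pi G}\int d^Dx\sqrt g\,\big(-R+2\Lambda+F^2\big)\, .
\ee
The unit of length is the radius $r_0$ of the degenerate horizon. Its near-horizon geometry is
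AdS$_2\times S^n$, with $R_{\mu\nu}=-a\,g_{\mu\nu}$ and $F_{\mu\nu}=i\E\epsilon_{\mu\nu}$ on the
first factor. The field equations and the classical entropy $S_0+4\pi^2CT$ give
\be
a=p^2-2\Lambda\, ,\qquad b\equiv2\E^2=a+p\, ,\qquad C=\frac{nS_0}{2\pi a}\, .
\ee
If $q$ is the elementary charge, so that $\exp(iq\oint A)$ is the basic holonomy, the black hole
carries $Q=\E S_0/\pi q$ units of it. For fluctuations $\Psi=(h,\alpha)$ of the metric and the
gauge field we use the bilinear form
\be
\label{norm}
\langle\Psi,\Psi\rangle=\int d^Dx\sqrt g\,\Big(\tfrac12h_{MN}h^{MN}-\tfrac14h^2+4\alpha^2\Big)\, .
\ee
The quadratic action is written as $\langle\Psi,\mathcal H\Psi\rangle/32\pi G$, and the measure
is normalized by $\int\mathcal D\Psi\,\exp(-\mu^2\langle\Psi,\Psi\rangle/32\pi G)=1$. Let
$\mathcal R(\xi,\eta)=(2\nabla_{(M}\xi_{N)},\ \xi^NF_{NM}+\partial_M\eta)$ generate gauge
transformations, whose parameters have norm $\int(\xi^2+4\eta^2)$. With the gauge condition
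$\mathcal G\Psi=(\nabla^Mh_{MN}-\frac12\partial_Nh,\ \nabla\cdot\alpha)$, the operators
\be
\Delta_1=\mathcal H+\mathcal G^\dagger\mathcal G\, ,\qquad \Delta_0=-\mathcal G\mathcal R
\ee
are of Laplace type. The non-zero modes contribute the zeta regularized ratio
$\det\Delta_0/(\det'\Delta_1)^{1/2}$, with eigenvalues in units of $\mu^2$ and the phase dropped.
Its dependence on $\mu$ is governed by
\be
\label{gamma}
\gamma_D=\big[\Tr e^{-t\Delta_1}-2\Tr e^{-t\Delta_0}\big]_0\, ,
\ee
where zero modes are included and $[\ ]_0$ is the constant term of the expansion at small $t$.
The area of AdS$_2$ is replaced by its finite part $-2\pi/a$, since the divergent part only
shifts the extremal mass.

\medskip
The scalar, transverse vector and transverse traceless harmonics on $S^n$ start at $\ell=0,1,2$
respectively. Their degeneracies are
\be
\label{deg}
\begin{gathered}
d^S_\ell=\frac{(2\ell+p)(\ell+n-2)!}{\ell!\,p!}\, ,\qquad
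d^V_\ell=\frac{\kappa\,(2\ell+p)(\ell+n-3)!}{(\ell+1)!\,(n-2)!}\, ,\\
d^T_\ell=\frac{(n+1)(n-2)(\kappa-n)(2\ell+p)(\ell+n-3)!}{2\,(\ell+1)!\,p!}\, ,
\qquad \kappa=\ell(\ell+p)\, .
\end{gathered}
\ee
Normalizable tensors on AdS$_2$ are built from three kinds of modes \cite{ch,sen1}. The first
are the scalar eigenfunctions of $-\nabla^2$, with continuous eigenvalue $\lambda\geq a/4$ and
heat trace
\be
K(t)=-\int_0^\infty dk\,k\tanh(\pi k)\,e^{-at(k^2+1/4)}\sim\sum_{i\geq0}K_i\,t^{i-1}\, ,
\ee
where $K_0,\dots,K_4=-\frac1{2a},\,\frac16,\,-\frac a{30},\,\frac{2a^2}{315},\,-\frac{a^3}{630}$.
The other two are discrete: harmonic one-forms and transverse traceless tensors, whose
regularized numbers are $-1$ and $-3$. The fields and gauge parameters derived from one mode on
each factor form a finite block, on which $\Delta_1$ and $\Delta_0$ act as matrices. For each
block we define
\be
P=\frac{\det\Delta_1}{(\det\Delta_0)^2}\, .
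\ee

This ratio can be computed in any gauge. Suppose that the gauge freedom of a block is exhausted
by setting some components of $\Psi$ to zero. Write $\Psi=\Psi'+\mathcal R\Xi$, with $\Psi'$ in
that slice. The gauge fixed form is
$\langle\Psi',\mathcal H\Psi'\rangle+(\mathcal G\Psi'-\Delta_0\Xi)^2$. A shift of $\Xi$ shows
that its determinant is $(\det\Delta_0)^2\det\mathcal H'$, where $\mathcal H'$ is the Hessian on
the slice. Hence
\be
\label{slice}
P\propto J^{-2}\det\mathcal H'\, ,
\ee
where $J$ is the determinant of the map from $\Xi$ to the removed components. With normalized
harmonics the omitted constant does not depend on $\lambda$ or $\kappa$. It is fixed by the
behaviour $\Delta=w+O(\sqrt w)$ of both operators at large
\be
w=\lambda+\kappa\, ,
\ee
which makes $P$ monic.

\medskip
We first take $\ell\geq2$. A tensor harmonic carries one gauge invariant field, with the action
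of a scalar of squared mass $\kappa$. Thus $P_T=w$.

For a vector harmonic $V_i$ we remove $h_{ij}$, with $J^2\propto\kappa-n$. We then replace
$dy^i$ by $dy^i+V^iB$ in the metric of the sphere, where $B$ is a one-form on AdS$_2$, and add
$\frac12\chi V_i(dy^i+V^iB)$ to $A$. The quadratic part of $\sqrt g(-R+2\Lambda+F^2)$ is
\be
\tfrac12\Big[(*dB)^2+(\kappa-n)B^2+(\nabla\chi)^2+(\kappa+n-2)\chi^2+4i\E\,\chi\,{*dB}\Big]\, .
\ee
The exact part of $B$ cancels $J^2$. The coexact part and $\chi$ give
\be
\label{PV}
P_V=(w-n)(w+n-2)+2b\lambda\, .
\ee
A harmonic $B$ is a block by itself, with $P=\kappa-n$.

For a scalar harmonic we remove $h_{\mu i}$, $\alpha_i$ and the traceless part of $h_{ij}$. The
map from the gauge parameters is triangular, and $J^2\propto\kappa^3(\kappa-n)$. The metric is
now $e^{2\sigma}\hat g+e^{2\phi}d\Omega^2_{(n)}$, where $\hat g=g\exp\tau$ and $\tau_{\mu\nu}$ is
traceless. Let $\mathsf D$ be the derivative on the sphere. Up to total derivatives and cubic
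terms, the Lagrangian is
\begin{align}
&-e^{n\phi}\big[\hat R-2\hat\nabla^2\sigma+np(\hat\nabla\phi)^2\big]+2\Lambda e^{2\sigma+n\phi}
+2e^{n\phi-2\sigma}(i\E+*d\alpha)^2+2(\mathsf D\alpha)^2\nonumber\\
&-e^{2\sigma+(n-2)\phi}\big[np-2p\,\mathsf D^2\phi-p(n-2)(\mathsf D\phi)^2
+2(\mathsf D\sigma)^2-\tfrac14(\mathsf D\tau)^2\big]\, .
\end{align}
Here $\hat R=-2a+\nabla^\mu\nabla^\nu\tau_{\mu\nu}$ plus a total derivative of second order. The
quadratic part is therefore
\begin{align}
&\tfrac14\kappa\tau^2-n\phi\nabla^\mu\nabla^\nu\tau_{\mu\nu}+2\kappa\alpha^2+2(*d\alpha)^2
+4i\E(n\phi-2\sigma)\,{*d\alpha}\nonumber\\
&-n\lambda\,\phi(2\sigma+p\phi)-p(\kappa-n)\,\phi\big(4\sigma+(n-2)\phi\big)
-2(\kappa+2b)\sigma^2\, .
\label{LS}
\end{align}
On a normalized component of $\tau$, the double divergence is $\sqrt{\lambda(\lambda+2a)/2}$ for
even parity and zero for odd parity. Completing the squares in $\tau$ and $\alpha$ gives a
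factor $\kappa^3w$ in the determinant, and leaves a form in $(\sigma,\phi)$ with matrix
\be
\begin{gathered}
M_{\sigma\sigma}=-2\kappa\,\frac{w+2b}{w}\, ,\qquad
M_{\sigma\phi}=-n\lambda\,\frac{w+2b}{w}-2p(\kappa-n)\, ,\\
M_{\phi\phi}=-np\lambda-p(n-2)(\kappa-n)-\frac{n^2\lambda(\lambda+2a)}{2\kappa}
+\frac{n^2b\lambda}{w}\, .
\end{gathered}
\ee
Using $b=a+p$ we find $w\det M=-2np(\kappa-n)P_S$, where
\be
\label{PS}
P_S=w^2+2aw-\frac{4pb}{n}\,\kappa\, .
\ee
By (\ref{slice}), this is the ratio $P$ of the continuous block. The block of a harmonic one-form
retains one component of $\tau$ and one of $\alpha$. It has $\det\mathcal H'\propto\kappa^2$ and
$J^2\propto\kappa$, so $P=\kappa$. A transverse traceless $\tau$ also gives $P=\kappa$.

The lowest multipoles need other slices. For the $N=n(n+1)/2$ Killing vectors we remove the exact
part of $B$. Then $J^2\propto\lambda$, which cancels a factor of $P_V=\lambda(\lambda+2p+2b)$.
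For the scalars with $\ell=1$ we remove $\phi$ in place of the absent traceless $h_{ij}$, and
obtain $P\propto wM_{\sigma\sigma}$. For $\ell=0$ we remove $\tau$ and the exact part of
$\alpha$. Both $J^2$ and the Hessian of (\ref{LS}) are then proportional to
$\lambda(\lambda+2a)^2$. In the harmonic one-form block with $\ell=0$, the eigenvalues of
$\Delta_1$ are $0$ on $\alpha$ and $2a$ on $\tau$, while $\Delta_0=2a$. The complete list of
ratios is
\be
\label{list}
\begin{array}{l|c|c|c}
 &\text{continuous}&\text{one-form }(-1)&\text{tensor }(-3)\\ \hline
T,\ \ell\geq2& w& & \\
V,\ \ell\geq2& P_V&\kappa-n& \\
V,\ \ell=1& \lambda+2p+2b&\text{zero mode}& \\
S,\ \ell\geq2& P_S&\kappa&\kappa\\
S,\ \ell=1& \lambda+n+2b& n& n\\
S,\ \ell=0& 1&(2a)^{-1}\times\text{zero mode}&\text{zero mode}
\end{array}
\ee
Writing a continuous entry as $\prod(\lambda+m^2)$ defines the masses of the physical fields,
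which are the near-horizon limits of the master fields of \cite{ki}. They obey $m^2\geq-a/4$.
This is evident except for $P_S$, which increases with $\lambda$ and equals
$(\kappa-3a/4)^2+4\kappa(a-p^2)/n\geq0$ at $\lambda=a/4$. The discrete entries are the edge
modes. For pure gravity they reduce to the vector and three scalars found in \cite{ll}.

\medskip
The numbers $\lambda+m^2$ need not be eigenvalues of $\Delta_1$, so we still have to show that
(\ref{list}) determines $\gamma_D$. Fix a type of harmonic, and let $\langle\ \rangle$ be the
integral over $\lambda$ and the sum over $\ell\geq2$, with their multiplicities. For a
polynomial $u(\lambda,\kappa)$ and $k\geq1$ we define
\be
\label{res}
\Res\frac{u}{w^k}=\frac1{(k-1)!}\Big[t^k\langle u\,e^{-tw}\rangle\Big]_0\, .
\ee
The average is a sum of products of derivatives of two heat traces, so its expansion contains
only powers of $t$. Multiplying $u$ by $w$ acts on it as $-\partial_t$. The right-hand side is
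thus unchanged by $(u,k)\to(uw,k+1)$, and $\Res$ is a well defined linear functional. It
vanishes in degree less than $-D/2$, so it extends to series in descending degree. It is an
elementary version of the residue used in \cite{scott}.

Now let $\Delta$ be $\Delta_0$ or $\Delta_1$, and put $U=\Delta-w$. In a basis of unnormalized
derivatives of the modes, the entries of $U$ are polynomials in $\lambda$ and $\kappa$. Since
$U=O(\sqrt w)$, the polynomial $\tr U^k$ has degree at most $k/2$. The expansion of $e^{-tU}$
can be averaged term by term, because the $k$-th term and the corresponding remainder are
$O(t^{(k-D)/2})$. This gives
\be
\label{key}
\big[\langle\tr e^{-t\Delta}\rangle\big]_0
=(\tr1)\big[\langle e^{-tw}\rangle\big]_0-\Res\log\det\Big(1+\frac Uw\Big)\, .
\ee
Only $P$ and its degree survive in the combination (\ref{gamma}). The continuous blocks therefore
contribute exactly as free scalars with masses $m^2$. The same argument applies to a single
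multipole, where each such scalar gives $[Ke^{-tm^2}]_0=\frac16+\frac{m^2}{2a}$.

To evaluate (\ref{key}) for even $D$, we expand
\be
\Theta_X(t)=\sum_\ell d^X_\ell\,e^{-t\kappa}\sim\sum_{j\geq0}\theta^X_j\,t^{j-n/2}\, ,
\qquad X=S,V,T\, ,
\ee
with all harmonics included. The $\theta^X_j$ are rational numbers, obtained from (\ref{deg}) by
the Euler-Maclaurin formula. With $y=\kappa/w$, equations (\ref{PV}) and (\ref{PS}) give
$-\log(P_X/w^2)=\sum_{k\geq1}\pi^X_k(y)/kw^k$, where
\be
\begin{gathered}
\pi^S_k=\Big(\frac{4pb}{n}\,y-2a\Big)^k\, ,\\
\pi^V_0=2\, ,\qquad\pi^V_1=2-2b(1-y)\, ,\qquad
\pi^V_k=\pi^V_1\pi^V_{k-1}+n(n-2)\pi^V_{k-2}\, .
\end{gathered}
\ee
Let $\pi^X_{k,j}$ be the result of replacing each $y^m$ in $\pi^X_k$ by the ratio of rising
factorials $(n/2-j)_m/(k)_m$. Since $\kappa$ acts on $\Theta_X$ as $-\partial_t$, equations
(\ref{res}) and (\ref{key}) yield
\be
\label{closed}
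\gamma_D=\gamma^0+\gamma^S+\gamma^V+\gamma^e+\delta\, ,
\ee
with
\begin{align}
\gamma^0&=\sum_{i+j=D/2}K_i\big(\theta^T_j+2\theta^V_j+2\theta^S_j\big)\, ,&
\gamma^X&=\sum_{\substack{i+j+k=D/2\\ k\geq1}}\frac{K_i\,\theta^X_j\,\pi^X_{k,j}}{k!}\, ,
\nonumber\\
\gamma^e&=-\big[4\Theta_S+e^{nt}\Theta_V\big]_0\, ,&
\delta&=\frac{(n+1)(n-2)}{2a}-\frac{n^2+3n+6}{12}\, .
\end{align}
The term $\gamma^e$ comes from the discrete blocks. The term $\delta$ corrects for having
extended the generic entries of (\ref{list}) to $\ell<2$. That extension adds $N$ massless
scalars, $n+1$ scalars with $m^2=2-n$, and two with $m^2=0$ and $2a$. It also counts the discrete
modes at $\ell=0$ as $-4$ instead of $-3$.

\medskip
We turn to the zero modes, keeping all numerical factors. Their regularized number is $-4-N$.
With $L=a^{-1/2}$, the non-zero modes therefore contribute
\be
\label{nonzero}
2^{-1/2}\,e^{\Phi_D}\,(\mu L)^{\gamma_D+4+N}\, .
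\ee
The first factor comes from the last row of (\ref{list}), and $\Phi_D$, which depends only on $n$
and $a$, from the other rows.

The tensor zero modes are generated by the Virasoro vectors. Write the metric of AdS$_2$ as
$L^2(d\varrho^2+\sinh^2\!\varrho\,d\vartheta^2)$. The boundary reparametrization
$\epsilon_ke^{ik\vartheta}$, with $|k|\geq2$, gives a mode \cite{imt} with
\be
|h_{\mu\nu}|^2=16k^2(k^2-1)^2\,\frac{\tanh^{2|k|}(\varrho/2)}{\sinh^4\varrho}\,|\epsilon_k|^2\, ,
\qquad \int_{\text{AdS}_2}|h_{\mu\nu}|^2=8\pi L^2|k|(k^2-1)|\epsilon_k|^2\, .
\ee
The exponent in the measure is thus $\frac12\mu^2L^2S_0\sum|k|(k^2-1)|\epsilon_k|^2$, and the
Schwarzian action is $2\pi^2CT\,[-1+\sum k^2(k^2-1)|\epsilon_k|^2]$ to quadratic order. The
Gaussian approximation is exact \cite{sw}. With zeta regularization of the product it gives
\be
\label{schw}
e^{2\pi^2CT}\prod_{k\geq2}\frac{\mu^2L^2S_0}{4\pi^2CTk}
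=\frac{e^{2\pi^2CT}}{\sqrt{2\pi}}\Big(\frac{4\pi^2CT}{\mu^2L^2S_0}\Big)^{3/2}
=\frac{4\pi C}{(\mu L)^3S_0^{3/2}}\int_0^\infty\! dE\,e^{-E/T}\sinh\big(2\pi\sqrt{2CE}\big)\, .
\ee

The other zero modes are flat connections $d\eta$ for $U(1)\times SO(n+1)$, with $\eta$ harmonic.
For a generator of period $2\pi$, the exponent in the measure is
$(\pi\mu^2/g^2)\sum|k||\eta_k|^2$. From (\ref{norm}), $g^2=\pi q^2/S_0$ for $U(1)$. For a
rotation $g^2=2\pi(n+1)/S_0$, because its Killing vector has mean square length $2/(n+1)$. These
modes are lifted by the action of a particle on the group \cite{it,imt}, whose quadratic part is
$2\pi^2\mathcal IT\sum k^2|\eta_k|^2$ for some moment of inertia $\mathcal I$. Each generator
then contributes $\prod_{k\geq1}\mu^2/(2\pi\mathcal ITg^2k)=(g/\mu)\sqrt{\mathcal IT}$. The
canonically normalized partition function of the particle, $\sum_R(\dim R)^2e^{-E_R/T}$, has
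instead $\sqrt{\mathcal IT/2\pi}$ for each generator, times the volume of the group. The ratio is
independent of $\mathcal I$ and $T$, and is the weight of the sector with fixed charge and zero
angular momentum:
\be
\label{gauge}
\frac{q}{\mu\sqrt{2S_0}}\;\frac1{\Vol SO(n+1)}\Big(\frac{4\pi^2(n+1)}{\mu^2S_0}\Big)^{N/2}\, ,
\qquad \Vol SO(n+1)=\prod_{j=1}^n\Vol S^j\, .
\ee

Multiplying (\ref{nonzero}), (\ref{schw}) and (\ref{gauge}), and restoring $r_0$, we reach our
main formula
\be
\label{main}
\rho(E)=\frac{\sqrt{2b/a}\;e^{\Phi_D}}{\Vol SO(n+1)}\,
\Big(\frac{\mu r_0}{\sqrt a}\Big)^{\gamma_D}
\Big(\frac{4\pi^2(n+1)}{aS_0}\Big)^{\frac{n(n+1)}4}
\frac{C}{QS_0}\;e^{S_0}\sinh\Big(2\pi\sqrt{\frac{cL_0}6}\Big)\, .
\ee
It applies for large $S_0$ at fixed $CE$. When $G$, $q$, $\mu$ and $a$ are held fixed we have
$S_0\propto r_0^n$ and $Q\propto r_0^{n-1}$, so
\be
\label{clog}
c_{\log}=\frac{\gamma_D+1}{n}-2-\frac{n(n+1)}4\, .
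\ee

\medskip
Let us work out the first even dimensions. For $D=4$ there are no tensor harmonics, and
$\theta^S=(1,\frac13,\frac1{15})$, $\theta^V=(1,-\frac23,\frac1{15})$. Equation (\ref{closed})
gives
\be
\gamma_4=-\frac{28}9-\frac45\Big(a+\frac1a\Big)\, .
\ee
At $a=1$ we recover $c_{\log}=-241/45$. For every $a$ the result equals the integral of the heat
coefficient $(4\pi)^{-2}(\frac{137}{60}\text{Weyl}^2-\frac{53}{45}E_4-\frac{13}{36}R^2)$ of
\cite{david}, where $E_4$ is the Euler density.

For $D=6$ we have
\be
\theta^S=\big(\tfrac16,\tfrac13,\tfrac{29}{90},\tfrac{37}{189}\big)\, ,\quad
\theta^V=\big(\tfrac12,0,-\tfrac{11}{30},-\tfrac{46}{315}\big)\, ,\quad
\theta^T=\big(\tfrac56,-\tfrac{10}3,\tfrac{89}{18},-\tfrac{508}{189}\big)\, ,
\ee
and hence
\be
\begin{gathered}
\gamma^0=\frac{13a^2}{945}+\frac{4a}{45}+\frac{437}{540}+\frac{1223}{945a}\, ,\qquad
\gamma^S=-\frac{a^2}{180}+\frac a{45}+\frac{229}{180}-\frac{63}{10a}\, ,\\
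\gamma^V=\frac{41}{30}-\frac2{3a}\, ,\qquad\gamma^e=-\frac{443}{90}\, ,\qquad
\delta=\frac5a-\frac{17}6\, .
\end{gathered}
\ee
Their sum is
\be
\label{six}
\gamma_6=\frac{31a^2}{3780}+\frac a9-\frac{1163}{270}-\frac{1271}{1890a}\, .
\ee
The asymptotically flat black hole has $a=9$, so that
\be
\gamma_6=-\frac{92461}{34020}\, ,\qquad c_{\log}=-\frac{1011001}{136080}\, .
\ee

There is an independent test of (\ref{six}). The heat coefficient is local, so we may continue
to $a=-3$. The flux then vanishes, and $2\gamma_6=-49247/5670$ is the coefficient on the Einstein
space $S^2\times S^4$. The decoupled photon accounts for
$2[K(\Theta_S-1+e^{-2t}\Theta_V)-\Theta_S]_0=-1921/2835$, which leaves $-1009/126$ for the
graviton. A worldline calculation \cite{bast} gives the graviton coefficient on any
six-dimensional Einstein space as
\be
\frac1{(4\pi)^3}\int\Big(-\frac{799}{11340}R^3+\frac{481}{1680}R\,R_{MNPQ}^2
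-\frac{991}{5040}I_1-\frac{71}{180}I_2\Big)\, ,
\ee
where $I_1=R_{MNPQ}R^{PQAB}R_{AB}{}^{MN}$ and $I_2=R_{AMNB}R^{MPQN}R_P{}^{AB}{}_Q$. Inserting
$R=18$, $R_{MNPQ}^2=60$, $I_1=264$, $I_2=-24$ and the volume $(4\pi)^3/18$, we obtain
$-1009/126$ again.

For $D=8$ the coefficients are
\be
\begin{gathered}
\theta^S=\big(\tfrac1{60},\tfrac1{12},\tfrac15,\tfrac{1139}{3780},\tfrac{833}{2700}\big)\, ,\qquad
\theta^V=\big(\tfrac1{12},\tfrac14,0,-\tfrac{1823}{3780},-\tfrac{487}{1260}\big)\, ,\\
\theta^T=\big(\tfrac7{30},0,-\tfrac{21}5,\tfrac{305}{27},-\tfrac{4133}{450}\big)\, .
\end{gathered}
\ee
At $\Lambda=0$, where $a=25$, the five terms of (\ref{closed}) are
$-\frac{2073787}{708750}$, $\frac{1139}{3780}$, $\frac{1532353}{94500}$, $-\frac{10361}{1260}$
and $-\frac{111}{25}$. Therefore
\be
\gamma_8=\frac{1315021}{1417500}\, ,\qquad c_{\log}=-\frac{103579979}{8505000}\, .
\ee

\medskip
In odd dimensions the heat trace has no constant term, so $\gamma_D=0$. This tests the low
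multipoles in (\ref{list}). The parts of $\Theta_S$, $\Theta_V$ and $\Theta_T$ with integer
powers of $t$ are $0$, $e^{(n-2)t}$ and $N+(n+1)e^{(n-2)t}$, and their contribution is exactly
$-\delta$. The scale $\mu$ now drops out of (\ref{main}). Moreover, a local term with $2k$
derivatives, $F$ counting as one, changes $S_0$ by an amount proportional to the odd power
$r_0^{D-2k}$. It cannot change the constant. Thus $\Phi_D$ is a prediction of the low energy
theory, and we proceed to compute it.

We must first exclude a multiplicative anomaly, as one expects to be possible from \cite{kv}.
Let $W$ be the Lichnerowicz Laplacian plus a large constant. On each block it is a multiple of
the identity, the same for fields and ghosts. Expand $\Tr\Delta^{-s}$ in powers of the first
order operator $\Delta-W$. The remainder beyond order $D$ converges near $s=0$. Each earlier term
$\Tr(\Delta-W)^kW^{-k-s}$ is regular there, because $\Tr(\Delta-W)^ke^{-tW}$ contains only
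half-odd powers of $t$. We may then differentiate term by term, and find
\be
\log\det\Delta=\Tr\big(W^{-s}\log\Delta\big)\Big|_{s=0}\, ,
\ee
with the zero modes omitted. The right-hand side involves only the determinants of the blocks, so
(\ref{list}) is again sufficient.

At fixed $\ell$, the finite part at $s=0$ of the integral over $\lambda$ is that of free scalars.
A scalar with $\nu^2=\frac14+m^2/a$ contributes to $\Phi_D$ the standard amount
\be
f(\nu)=\zeta'\big(-1,\nu+\tfrac12\big)-\nu\,\zeta'\big(0,\nu+\tfrac12\big)-\tfrac12\nu^2\, ,
\ee
where $\zeta(s,z)$ is the Hurwitz function. It is characterized by
$f'(\nu)=-\nu\,\psi(\nu+\frac12)$ and by the expansion
\be
\label{fasy}
f(\nu)\sim-\Big(\frac{\nu^2}2+\frac1{24}\Big)\log\nu+\frac{\nu^2}4-\frac7{1920\nu^2}
+\frac{31}{32256\nu^4}-\dots\, ,
\ee
both of which follow from $K(t)$. For odd $n$, the degeneracies and $\kappa$ are even polynomials
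in $x=\ell+p/2$. The terms of the sum over $\ell$ therefore have expansions in $x^{k-2s}$ and
$x^{k-2s}\log x$ with $k$ even, and summing them produces no further pole at $s=0$. We denote the
sum continued in this way by $\sum'$. By the Euler-Maclaurin formula, it is also the constant
term of the partial sum when this is expanded in $x_{\max}+\frac12$. The result is
\be
\label{Phi}
\Phi_D=\sum_{X}\psum_{\ell\geq1}d^X_\ell\sum_{m^2}f\Big(\sqrt{\tfrac14+\tfrac{m^2}a}\Big)
+2\psum_{\ell\geq1}d^S_\ell\log\frac\kappa a
+\frac12\psum_{\ell\geq2}d^V_\ell\log\frac{\kappa-n}a\, ,
\ee
with the masses read from (\ref{list}). Together with (\ref{main}), this leaves no undetermined
factor in any odd dimension.

\medskip
Consider the asymptotically flat black hole in five dimensions. Here $a=4$, $b=6$, $x=\ell+1$,
and the degeneracies $d^S$, $d^V$, $d^T$ are $x^2$, $2(x^2-1)$, $2(x^2-4)$. The tensors have
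$2\nu=x$, the scalars $2\nu=x\pm2$, and the vectors
\be
4\nu_\pm^2=x^2+5\pm2\sqrt{3x^2+4}\, .
\ee
The lower signs are absent at $x=2$. We may shift $x$ in opposite directions in the two scalar
towers, since the resulting boundary terms are odd in $x_{\max}+\frac12$ apart from logarithms.
The scalars and tensors then give $4\sum'_{x\geq1}x^2f(x/2)+5f(\frac12)-f(\frac32)$. Up to an
even polynomial in $\nu$, which drops out of this sum, $f(\nu)$ is the finite part of
$\int_0^\infty dt\,e^{-\nu t}\cosh(t/2)/[4t\sinh^2(t/2)]$. Summing under the integral, with
$t=4v$, and evaluating by residues, we obtain
\begin{align}
4\psum_{x\geq1}x^2f(x/2)&=\frac1{16}\,\text{f.p.}\!\int_0^\infty\frac{dv}v
\Big(\frac{\cosh v}{\sinh^5v}+\frac{\cosh v}{\sinh^3v}-\frac2{\sinh2v}\Big)\nonumber\\
&=\frac{\zeta(5)}{16\pi^4}-\frac{\zeta(3)}{24\pi^2}+\frac{\log2}8\, .
\end{align}
Similar shifts, with $\zeta'(-2)=-\zeta(3)/4\pi^2$, give the edge terms
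\be
\begin{aligned}
2\psum_{x\geq2}x^2\log\frac{x^2-1}4&=\frac{\zeta(3)}{\pi^2}+2\log4\pi\, ,\\
\psum_{x\geq3}(x^2-1)\log\frac{x^2-4}4&=\frac{\zeta(3)}{2\pi^2}+3\log2\pi\, .
\end{aligned}
\ee
For the vectors, (\ref{fasy}) implies $f(\nu_+)+f(\nu_-)=f_0(x)+O(x^{-4})$, where
\be
f_0(x)=-\Big(\frac{x^2}4+\frac43\Big)\log\frac x2+\frac{x^2-6}8-\frac3{10x^2}\, .
\ee
Summing $2(x^2-1)f_0$ exactly, we find that they contribute
\be
\frac{3\zeta(5)}{8\pi^4}-\frac{13\zeta(3)}{24\pi^2}+\frac43\log4\pi+\frac{\pi^2}{10}-\frac9{20}
-6f(\tfrac12)+\Sigma\, ,
\ee
where $\Sigma$ is the convergent series
\be
\Sigma=2\sum_{x\geq2}(x^2-1)\big[f(\nu_+)+f(\nu_-)-f_0(x)\big]\simeq-0.202\, .
\ee
Its first three terms are $-0.0706$, $-0.0367$ and $-0.0209$, and the large $x$ expansion gives
about $-0.074$ for the rest. Since $f(\frac12)+f(\frac32)=2\zeta'(-1)+\log2\pi-\frac54$, the total
is
\begin{align}
\Phi_5={}&\frac{7\zeta(5)}{16\pi^4}+\frac{11\zeta(3)}{12\pi^2}-2\zeta'(-1)+\frac{\log2}8
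+2\log2\pi\nonumber\\
&+\frac{10}3\log4\pi+\frac{\pi^2}{10}+\frac45+\Sigma\;\simeq\;14.23\, .
\end{align}
The density of states of the five-dimensional black hole is therefore
\be
\rho(E)=4\sqrt3\,\pi^2e^{\Phi_5}\,\frac{C}{Q\,S_0^4}\;e^{S_0}\sinh\big(2\pi\sqrt{2CE}\big)\, .
\ee

\medskip
We end with two comments on the scope of (\ref{main}). First, like the four-dimensional result of
\cite{sen1,imt}, it is the value of the near-horizon path integral. It leaves out the motion of
the centre of mass and the radiation outside the throat, and we have not derived it from a
determinant on the full spacetime.

Second, we have used normalizable fluctuations throughout. For $\Lambda=0$ the lighter root of
(\ref{PS}) is $m^2=\ell(\ell-p)$, so its lowest multipoles admit a second quantization. The static
multipoles of the Majumdar-Papapetrou solutions \cite{myers} fall off along the throat with
weight $\ell/p$. This suggests that the exterior selects $\nu=\ell/p-\frac12$, which is negative
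for $2\leq\ell<p/2$. The choice does not affect $\gamma_D$, which depends only on $\nu^2$, and it
does not arise for $D\leq7$. In odd $D\geq9$ it would change the sign of $\nu$ in finitely many
terms of (\ref{Phi}).

\begin{thebibliography}{99}
\bibitem{cruz} J. Cruz, A. Fabbri, D. J. Navarro, J. Navarro-Salas and P. Navarro,
\emph{Integrable models, degenerate horizons and AdS$_2$ black holes}, arXiv preprint (1999).
\bibitem{cami} M. Cadoni and S. Mignemi, Phys. Rev. D59 (1999) 081501.
\bibitem{msy} J. Maldacena, D. Stanford and Z. Yang, arXiv:1606.01857.
\bibitem{sw} D. Stanford and E. Witten, arXiv:1703.04612.
\bibitem{it} L. V. Iliesiu and G. J. Turiaci, arXiv:2003.02860.
\bibitem{imt} L. V. Iliesiu, S. Murthy and G. J. Turiaci, arXiv:2209.13608.
\bibitem{bs} N. Banerjee and M. Saha, arXiv:2303.12415.
\bibitem{pz} L. A. Pando Zayas and J. Zhang, arXiv:2602.16767.
\bibitem{bueno} P. Bueno, P. A. Cano, R. A. Hennigar, J. Moreno, \'A. J. Murcia and
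G. van der Velde, arXiv:2609.07801.
\bibitem{sen1} A. Sen, arXiv:1108.3842.
\bibitem{david} M. David, V. Godet, Z. Liu and L. A. Pando Zayas, arXiv:2112.09444.
\bibitem{sen2} A. Sen, arXiv:1109.3706.
\bibitem{bgs} N. Banerjee, K. Guha and M. Saha, arXiv:2609.01039.
\bibitem{kll} C. Keeler, F. Larsen and P. Lisb\~ao, arXiv:1404.1379.
\bibitem{ll} Y. T. A. Law and V. Lochab, arXiv:2506.02142.
\bibitem{adls} D. Anninos, F. Denef, Y. T. A. Law and Z. Sun, arXiv:2009.12464.
\bibitem{ch} R. Camporesi and A. Higuchi, J. Math. Phys. 35 (1994) 4217.
\bibitem{ki} H. Kodama and A. Ishibashi, Prog. Theor. Phys. 111 (2004) 29.
\bibitem{scott} S. Scott, \emph{The residue determinant}, Commun. Partial Diff. Eq. 30 (2005) 483.
\bibitem{bast} F. Bastianelli, F. Comberiati, F. Fecit and F. Ori, arXiv:2307.09353.
\bibitem{kv} M. Kontsevich and S. Vishik, hep-th/9404046.
\bibitem{myers} R. C. Myers, Phys. Rev. D35 (1987) 455.
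\end{thebibliography}

\end{document}
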